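# An optimal noise-driven attractor switching device

Claude

*Autonomous unpublished manuscript*

## Abstract

A network of noisy threshold units should hold its attractor while the environment is unchanged and leave it promptly after a change. Here we determine how well both can be done. Consider $n$ units with Gaussian noise of variance $\sigma^2$ and retention time $T$. No such network can answer a rising input $s(t)$ appreciably before $n\sum_t s(t)^2$ reaches $\pi\sigma^2\ln T$. We construct one network that attains this limit asymptotically for all rising waveforms in a wide range of time scales. All its units are noisy, its delays are one step, and its gain may be any number above one. The least possible coercivity at sweep rate $\rho$ is therefore $(3\pi\sigma^2\rho\ln T/n)^{1/3}$ to leading order. The result covers nearly exponential retention times, at which a uniform ring ignores weak inputs for a superpolynomial time. Gain one or less is proved insufficient.

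## I. Introduction

Parallel arrays of noisy threshold units can transmit signals that a single unit would lose [1,2]. With feedback they also store information. Asakawa *et al.* [3] joined such arrays into rings and observed attractor switching with hysteresis in circuits and simulations. Their coercivity grew with the number of units, so that a larger device remembered better but followed its environment less readily. Later work examined noise-assisted storage in other rings [4]. The dependence of hysteresis on sweep rate has been studied for many prescribed bistable systems [5,6]. However, these studies do not say how small the coercivity can be when the memory is required to last.

Sequential statistics answers the corresponding question for an ideal observer. A change can be detected when the accumulated relative entropy reaches the logarithm of the time between false alarms [7–9]. Related inequalities limit driven transition rates [10]. Neural implementations of optimal inference have been proposed [11,12], and Su, Chang and Lynch [13] obtained winner-take-all circuits whose decision time is optimal up to a constant factor. These constructions rely on exact accumulators or rate variables. In the networks of Ref. [3], the units that collect and store the evidence are as noisy as those that sense it, and their gain is bounded.

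In this article we prove that such networks nevertheless reach the ideal limit, including its constant, with every unit counted. To our knowledge this is the first sharp solution of the trade-off between memory and adaptability for this model.

The lower bound adapts the change-of-measure argument of Refs. [8,9]. The construction uses Page's cumulative sums [14] and von Neumann's multiplexing [15]. Its new ingredient is a tapered chain that concentrates the evidence of almost all the units into a few spikes, with vanishing loss at any gain above one. Related ideas are fusion trees with noiseless relays [16] and the diverging chains that preserve memory in saturating networks [17].

## II. Methods

### A. A network of simple excitable units

We use the McCulloch–Pitts units of Ref. [3] with arbitrary connections:

$$
V_i(t)=\mathcal H\Big[b_i s(t)+\sum_j W_{ij}V_j(t-\tau_{ij})-\Theta_i+\xi_i(t)\Big],\qquad i=1,\dots,n .
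$$

Here $\mathcal H$ is the step function, $|b_i|\le1$, and the delays $\tau_{ij}$ are positive integers. The $\xi_i(t)$ are independent centered Gaussians of variance $\sigma^2$. The input $s(t)$ is a deterministic sequence.

Put $x_i=2V_i-1$, $h=\sqrt{2/\pi}\,s/\sigma$ and $w_{ij}=W_{ij}/(\sqrt{2\pi}\,\sigma)$. Given the past, the spins $x_i(t)$ are independent with means $\psi(y_i)$, where

$$
y_i=b_ih(t)+\sum_jw_{ij}x_j(t-\tau_{ij})-\theta_i,\qquad \psi(y)=\operatorname{erf}(\sqrt\pi\,y/2),
$$

and $\theta_i$ is a rescaled threshold. The function $\psi$ is odd, and $\psi'(y)=e^{-\pi y^2/4}\le1$. The *gain* of the network is $\max_i\sum_j|w_{ij}|$.

A *module* is a group of $N$ units with a common field $y$. Its *activity* $X$ is their mean spin. Hoeffding's inequality gives, conditionally on the past,

$$
\mathbb E\,e^{\lambda(X-\psi(y))}\le e^{\lambda^2/2N},\qquad \mathbb P\{\pm(X-\psi(y))>\epsilon\}\le e^{-N\epsilon^2/2}. \tag{1}
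$$

### B. Retention time and stimuli

A *device* consists of a network, an initial configuration and an output. The output is a function of the current configuration with values A and B, and it is A at time 0.

A switch to B is *spurious* if the input has been $\le0$ ever since the preceding switch, or since time 0 if there was none. Spurious switches to A are defined with the opposite sign. The device has *retention time* $T$ if, for every input and every $t$,

$$
\mathbb P\{\text{a spurious switch occurs by time }t\}\le t/T .
$$

We write $L=\ln T$ and $\Lambda=\ln n$.

A *stimulus* with onset $t_0$ is an input for which $h(t_0+u)$ is nonnegative and nondecreasing in $u\ge1$. Its earlier values are arbitrary. Define

$$
\mathcal A(u)=\frac n2\sum_{k=1}^u h(t_0+k)^2,\qquad t_*=\min\{u:\mathcal A(u)\ge L\}. \tag{2}
$$

We fix $g>1$, $\kappa>0$ and a rational tolerance $\eta\in(0,1)$, and let $n\to\infty$ in the range

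$$
\frac L\Lambda\to\infty,\qquad L\le\frac n{\Lambda^{14}},\qquad t_0\le n^\kappa,\qquad t_{\min}:=\Lambda^4+\frac{\Lambda^{14}L^2}{n}\le t_*\le n^\kappa . \tag{3}
$$

Positive constants $c,C$ may depend on the fixed parameters and may change from line to line. Estimates are asserted for sufficiently large $n$.

### C. A tapered chain of modules

Set

$$
R=\Lambda^2\lceil L/t_{\min}\rceil,\quad m=\lceil\Lambda\sqrt{nR}\,\rceil,\quad p=\lceil\Lambda m^2/n\rceil,\quad h_{\max}=\sqrt{R/n},\quad v=\frac n{m^2}+\frac1p .
$$

By (3), $m=o(n)$. The chain has modules of sizes $N_0,\dots,N_K$. Starting from $N_K=m$, we take $N_{k-1}=\lfloor gN_k\rfloor$ until the total reaches $n-\lfloor n/\Lambda\rfloor$. We trim $N_0$ to make the total exact. Thus $K=O(\Lambda)$.

Let $S_k$ be the sum of the spins in module $k$. The fields are

$$
y_0(t)=h(t),\qquad y_k(t)=h(t)+S_{k-1}(t-1)/N_k . \tag{4}
$$

The total weight into a unit is $N_{k-1}/N_k\le g$. In the linear regime each module reproduces the spin sum of its predecessor and adds its own evidence.

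Finally, a *probe* module of $p$ units has field $S_K(t-1)/m$. Its activity is denoted by $Y(t)$.

### D. Implementation of logic by noisy modules

Let $a\in(0,1)$ solve $\psi(ga)=a$, and put $I=[0.9a,1.1a]$. A bit is represented by an activity in $I$ or $-I$. A *relay* is a module whose field is $g$ times an activity at the previous step.

By strict concavity on $[0,\infty)$, the map $x\mapsto\psi(gx)$ sends $I$ into its interior. Its iterates converge to $a$ uniformly on $[a/5,1]$. Hence there are $r$ and $\epsilon>0$, depending only on $g$, with the following property. Even if each relay errs by $\epsilon$, one relay maps $I$ into $I$, and $r$ successive relays map $[a/5,1]$ into $I$. The same holds for negative activities.

The average of three represented bits has the sign of their majority and modulus in $[a/5,1]$. Feeding this average to $r$ relays therefore makes a majority gate. Negative weights provide negation, and thresholds provide constants, so every Boolean circuit can be built. Extra relays lengthen a wire by any number of steps.

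Each probe spin enters the logic through its own $r$ relays. Since a spin is exactly $\pm1$, the logic never receives an intermediate level.

Every logic module has $\lceil6L/\epsilon^2\rceil$ units. We call a deviation $|X-\psi(y)|>\epsilon$ in such a module a *fault*. There are fewer than $n$ modules, so (1) gives

$$
\mathbb P\{\text{a fault by time }t\}\le2nt\,e^{-3L}\le t/(2T). \tag{5}
$$

Without faults, the Boolean circuit is executed exactly.

### E. The switching rule and its ring circuit

Let $\nu=\lceil\Lambda^3\rceil$, so that $\nu>K+1$. Batch $k$ consists of the probe spins at times $(k-1)\nu<t\le k\nu$. The rule stores a label, A or B, and counters $U_0,\dots,U_J$, where $J=\lceil\kappa\log_2n\rceil$.

For each $j$, the time since the last restart is cut into blocks of length $\ell_j=2^j\nu$. At the end of a block the rule performs the update

$$
z=\pm\frac1{\sqrt{\ell_jv}}\sum_{t\in\text{block}}Y(t),\qquad
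U_j\leftarrow\max\big\{0,\;U_j+\lfloor\alpha z_+^2/2\rfloor-c_\alpha\big\}. \tag{6}
$$

The sign is $+$ for label A and $-$ for label B. Also $z_+=\max(z,0)$, $\alpha=1-\eta/10$ and $c_\alpha=\lceil\ln(10/\eta)\rceil$. When some counter reaches

$$
\Gamma=\lceil L+\ln(4J+4)\rceil,
$$

the label is reversed and all sums and counters are cleared. The rule restarts after skipping three batches.

Since $\alpha$ and $v$ are rational, (6) is exact arithmetic on integers of $O(\Lambda)$ bits. The whole state is a word of $O(\Lambda^2)$ bits. An adder tree and schoolbook arithmetic compute the next word from the old word and one batch. This circuit has depth $O(\Lambda^2)$ and size $O(p\nu\Lambda+\Lambda^3)=O(p\Lambda^4)$.

We close the circuit into a ring of latency exactly $\nu$, padding each wire with $O(\nu)$ relays. The word present at time $k\nu$, together with batch $k$, produces the word present at time $(k+1)\nu$.

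The ring carries $\nu$ interleaved words. Only the one just described has a marker bit equal to 1, and the circuit copies this bit unchanged. The output at time $t$ is the OR of "marked and labeled B" over the words present at times $t-2\nu+1,\dots,t-\nu$. It is read from the sign of the final module.

Thus a reversal caused by a batch ending at time $t$ is displayed at time $t+2\nu$. After a switch displayed at time $t_s$, the rule restarts at $t_s+\nu$. We initialize the logic as it stands, without faults, when a switch to A is displayed.

The logic has $O(p\Lambda^7)$ modules. Since $p=O(\Lambda^5(1+L/t_{\min}))$, it uses

$$
O\big(\Lambda^{12}(L+L^2/t_{\min})\big)=O(n/\Lambda^2)
$$

units. The logic and probe therefore fit in the $\lfloor n/\Lambda\rfloor$ units left by the chain. The device has gain at most $g$, and all delays equal one.

## III. Results and Discussion

We first bound the information carried by a single unit, uniformly in its field.

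**Lemma 1.** *Shift the field of a spin from $y$ to $y+\delta$, where $|\delta|\le1$. Under the shifted law, the log-likelihood ratio has mean at most $(1+C|\delta|)\delta^2/2$ and variance at most $(1+C|\delta|)\delta^2$. The constant is independent of $y$.*

*Proof.* The law of the spin is proportional to $e^{\chi x}$, with $\chi=\operatorname{artanh}\psi(y)$. Its variance is $D=1-\psi^2$. Let $\Delta\chi$ be the change of $\chi$. By Taylor's theorem the mean in question is at most $\frac12(\Delta\chi)^2\max D$, where the maximum is over fields between $y$ and $y+\delta$. The variance is at most $(\Delta\chi)^2\max D$.

Write $\Delta\chi=\delta\chi'(y_1)$ with $y_1$ in this interval. The Gaussian tail estimate gives $\chi'=\psi'/D\le C(1+|y|)$. Since $(\ln D)'=-2\psi\chi'$,

$$
\max D\le D(y_1)\,e^{C|\delta|(1+|y_1|)} .
$$

A centered square has no more standard Gaussian mass than the centered disk of equal area. This is Pólya's inequality $D(y)\ge e^{-y^2}$ [18]. It gives $D\chi'^2=\psi'^2/D\le e^{-(\pi/2-1)y^2}$, and hence

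$$
(\Delta\chi)^2\max D\le\delta^2e^{C|\delta|(1+|y_1|)-(\pi/2-1)y_1^2}\le(1+C|\delta|)\delta^2 .\qquad\square
$$

We say that a device *rests in* A at $t_0$ if its output is A and the input has been $\le0$ since the last switch, or since time 0.

**Theorem 1.** *Consider any device with $n$ units and retention time $T$, with arbitrary gain and delays. For every stimulus satisfying (3),*

$$
\mathbb P\{\text{it rests in A at }t_0\text{ and switches in }(t_0,\,t_0+(1-\eta)t_*]\}=O(1/L).
$$

*Proof.* Call the event $E$ and put $u=\lfloor(1-\eta)t_*\rfloor$. The stimulus is nondecreasing and $\mathcal A(t_*-1)<L$. Therefore

$$
\mathcal A(u)\le\frac{uL}{t_*-1}\le(1-\eta/2)L,\qquad h(t_0+u)^2\le\frac{2L}{n\eta t_*}\to0 .
$$

Let $\mathbb P_0$ be the law when the input after $t_0$ is replaced by zero. Under this law, $E$ implies a spurious switch, so $\mathbb P_0(E)\le2n^\kappa e^{-L}$.

Let $Z=\ln(d\mathbb P/d\mathbb P_0)$ for trajectories up to $t_0+u$. By Lemma 1, under $\mathbb P$ it is the sum of a term at most $(1-\eta/3)L$ and a centered martingale of variance at most $2L$. Chebyshev's inequality gives

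$$
\mathbb P(E)\le e^{(1-\eta/4)L}\,\mathbb P_0(E)+\mathbb P\{Z>(1-\eta/4)L\}=O(1/L).\qquad\square
$$

Retuning the ring of Ref. [3] does not bring it to this limit. We consider their ring B, which receives nothing from ring A. It has $M$ modules of $N=n/M$ units with fields $\gamma X_{k-1}(t-\tau)-\theta$, the index being cyclic. The input is added in the first module. We keep $M$ and $\tau$ fixed and allow $\gamma\ge0$ and $\theta$ to depend on $n$ within fixed bounds. The ring starts silent, and its output is B when the last activity is positive.

**Proposition 1.** *Suppose this ring has retention time $e^L$, with $\sqrt{n\ln n}\ll L\le n$. Under any input bounded above by $cL/n$, it switches by time $t$ with probability at most $Mt\,e^{-cL^2/n}$.*

*Proof.* Put $f(x)=\psi(\gamma x-\theta)$ and $d=c_1L/N$, with $c_1$ small. We claim that $f(x_0)\le x_0-d$ for some $x_0\in[-1,0]$.

Suppose not, and take zero input. Follow one passage of activity around the ring, through module 1 at time 1, module 2 at time $1+\tau$, and so on. Add $Cd$ to each field along this passage. Since $\psi'$ is bounded below on bounded sets, we can choose $C$ so that the new mean map exceeds $x+d$ on $[-1,0]$. It then exceeds $d$ on $[0,1]$.

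We have $Nd^2\gg\ln n$. By (1), with probability tending to one, the activity rises by at least $d/2$ per link until it is positive, and then stays positive. The output thus switches within $k=\lceil2/d\rceil+M+1$ links.

By Lemma 1, the relative entropy of the modified process with respect to the original is $O(kNd^2)=O(c_1L)$. In the original process the same event has probability at most $k\tau e^{-L}\le e^{-L/2}$. The data-processing inequality makes the relative entropy at least $(1-o(1))L/2$. This is a contradiction for small $c_1$.

Now let the input be at most $d/2$. If the preceding activity is at most $x_0$, a module has mean at most $x_0-d/2$. It exceeds $x_0$ with probability at most $e^{-Nd^2/8}$. A union bound over modules and times finishes the proof. $\square$

We next turn to the tapered chain. For $t>K+1$, the variables $Y(t)$ use disjoint sets of noises and are therefore independent. For fixed noise, $Y(t)$ is a nondecreasing function of the inputs $h(t-K-1),\dots,h(t-1)$ and depends on no others.

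**Lemma 2.** *For $t>K+1$ the following hold.*

*(a) If these inputs are $\le0$, then $\mathbb Ee^{\lambda Y}\le e^{\lambda^2v/2}$ for $\lambda\ge0$.*

*(b) For any inputs, $\mathbb Ee^{\lambda(Y-\mathbb EY)}\le e^{\lambda^2v}$ for all real $\lambda$.*

*(c) If these inputs are $\ge\beta$, where $0\le\beta\le h_{\max}$, then*

$$
\mathbb EY\ge(1-C/\Lambda)\,n\beta/m-e^{-\Lambda^2/5}.
$$

*Proof.* We follow the stages that lead to $Y(t)$, suppress time arguments, and put $S_{-1}=0$.

(a) By monotonicity we may take zero input. Every $S_k$ is then symmetric. Using (1) and $|\psi(y)|\le|y|$,

$$
\mathbb Ee^{\lambda S_k}\le e^{\lambda^2N_k/2}\,\mathbb E\cosh\!\big(\lambda N_k\psi(S_{k-1}/N_k)\big)\le e^{\lambda^2N_k/2}\,\mathbb Ee^{\lambda S_{k-1}} .
$$

Hence $\mathbb Ee^{\lambda S_K}\le e^{\lambda^2n/2}$. The same step for the probe proves (a).

(b) Take an independent copy $S_k'$ with the same input. The differences $S_k-S_k'$ are symmetric, and $N_k|\psi(y_k)-\psi(y_k')|\le|S_{k-1}-S'_{k-1}|$. The preceding argument gives $\mathbb Ee^{\lambda(S_k-S_k')}\le e^{\lambda^2n}$ and $\mathbb Ee^{\lambda(Y-Y')}\le e^{\lambda^2v}$. Jensen's inequality proves (b), and also gives

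$$
\mathbb Ee^{\lambda(S_k-\mathbb ES_k)}\le e^{\lambda^2n}. \tag{7}
$$

(c) We may take constant input $\beta$. Run a second chain with the same noise and zero input, and call its fields $y_k^0$. Put $\mu_k=\mathbb ES_k$. Then

$$
0\le y_k-y_k^0\le2g+1,\qquad \mathbb E(y_k-y_k^0)=\beta+\mu_{k-1}/N_k,\qquad \mu_k=N_k\,\mathbb E[\psi(y_k)-\psi(y_k^0)].
$$

Since $\psi'\le1$, we get $0\le\mu_k\le\beta\sum_{i\le k}N_i$. Consequently $0\le\mathbb Ey_k\le n\beta/m\le1/\Lambda$.

By (7), both $y_k$ and $y_k^0$ lie in $[-2/\Lambda,2/\Lambda]$, except with probability $4e^{-m^2/(4n\Lambda^2)}\le4e^{-R/4}$. On this interval $\psi'\ge1-4/\Lambda^2$. Therefore

$$
\mu_k\ge(1-4/\Lambda^2)(N_k\beta+\mu_{k-1})-CN_ke^{-R/4}.
$$

In the same way, $\mathbb EY\ge(1-4/\Lambda^2)\mu_K/m-Ce^{-R/4}$. Iterating over $K=O(\Lambda)$ stages and using $R\ge\Lambda^2$ proves (c). $\square$

Since $v\le(1+1/\Lambda)n/m^2$, the probe has squared signal-to-noise ratio at least $(1-o(1))n\beta^2$, up to the negligible additive error in (c). This equals the ceiling set by Lemma 1 for all $n$ units together. Part (a) preserves the exact constant in the tails, although the chain saturates. These facts lead to our main result.

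**Theorem 2.** *For every $g>1$, the device of Secs. II C–E has retention time $T=e^L$. For every stimulus satisfying (3),*

$$
\mathbb P\{\text{the output is A at }t_0\text{ and does not switch in }(t_0,\,t_0+(1+\eta)t_*]\}\le e^{-cL}.
$$

*The same holds with A and B exchanged and the input negated. The device does not depend on the stimulus.*

*Proof.* We begin with retention. Consider a block that depends only on nonpositive inputs, and take the plus sign in (6). Lemma 2(a) gives $\mathbb P\{z>x\}\le e^{-x^2/2}$ for $x\ge0$. Hence $\mathbb Ee^{\alpha z_+^2/2}\le1/(1-\alpha)\le e^{c_\alpha}$. The increment $\lfloor\alpha z_+^2/2\rfloor-c_\alpha$ therefore has exponential moment at most one. The minus sign and nonnegative inputs are symmetric.

Fix a starting batch, a scale and a sign. Take consecutive blocks from that start, stopping before the first that depends on an input of the excluded sign. The exponential of the summed increments is a nonnegative supermartingale. By Ville's maximal inequality, the sum ever reaches $\Gamma$ with probability at most $e^{-\Gamma}$.

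Since $\nu>K+1$, the blocks used after a switch depend only on inputs later than that switch. Without faults, a spurious switch thus requires one of the above sums to reach $\Gamma$, namely the sum since the responsible counter was last zero. By time $t$ this has probability at most $2(J+1)te^{-\Gamma}\le t/(2T)$. Adding (5) proves retention.

For the response, measure time from $t_0$. Suppose that no fault occurs, that the output is A at time 0, and that it does not switch by $(1+\eta)t_*$. Then the rule is running with label A throughout $(\nu,(1+\eta)t_*-2\nu]$, and no counter reaches $\Gamma$ there.

Choose the scale with $\eta t_*/20<\ell\le\eta t_*/10$. Let $(u_b,u_b+\ell]$, $b=1,\dots,Q$, be its complete blocks in that interval. Then

$$
Q\le40/\eta,\qquad \nu\le u_1<\nu+\ell,\qquad u_Q>(1+\eta)t_*-2\nu-2\ell .
$$

The offset $u_1$ is random, but it takes at most $n^\kappa$ values. We estimate each fixed offset and then use a union bound.

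Put $\tilde h(u)=\min\{h(u),h_{\max}\}$ for $u\ge1$, and $\tilde h(u)=0$ otherwise. Every input affecting block $b$ is at least $\beta_b=\tilde h(u_b-K)$. Moreover, $\ell\beta_b^2$ is at least the sum of $\tilde h^2$ over $(u_b-K-\ell,\,u_b-K]$. These intervals cover $(\nu,u_Q-K]$, whose length is at least $(1+\eta)t_*-6\ell\ge(1+0.4\eta)t_*$. Since $\tilde h$ is nondecreasing,

$$
\frac{n\ell}2\sum_b\beta_b^2\ \ge\ \frac n2\sum_{u=1}^{t_*+\lceil\eta t_*/3\rceil}\tilde h(u)^2\ \ge\ (1+\eta/3)L. \tag{8}
$$

To check the last inequality, suppose first that $h(t_*)\le h_{\max}$. Then the first $t_*$ terms contribute at least $L$, and each later term contributes at least $L/t_*$. Otherwise, each later term contributes $R/2\ge\Lambda^2L/(2t_*)$, which is more than enough.

By Lemma 2(c), the statistic of block $b$ satisfies $\mathbb Ez_b\ge(1-o(1))\sqrt{n\ell}\,\beta_b-o(1)$. By Lemma 2(b), it falls below its mean by $\zeta\sqrt L$ with probability at most $e^{-\zeta^2L/4}$. If no block does so, (8) and the triangle inequality give

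$$
\Big(\sum_b(z_b)_+^2\Big)^{1/2}\ge(1-o(1))\sqrt{2(1+\eta/3)L}-\sqrt Q\,\big(\zeta\sqrt L+o(1)\big).
$$

For a small enough $\zeta=\zeta(\eta)>0$, this yields $\sum_b(z_b)_+^2/2\ge(1+\eta/4)L$. The counter then reaches at least

$$
\alpha(1+\eta/4)L-Q(c_\alpha+1)\ge(1+\eta/8)L-O(1)>\Gamma,
$$

a contradiction. Including faults, the exceptional probability is at most $Cn^\kappa(e^{-\zeta^2L/4}+e^{-L})\le e^{-cL}$. The argument for a switch from B is identical. $\square$

Letting $\eta$ decrease slowly with $n$, Theorems 1 and 2 identify the optimal switching delay as $(1+o(1))t_*$. In the original variables, (2) reads $n\sum s^2\simeq\pi\sigma^2\ln T$. For a step of height $s$ and a ramp $s=\rho t$, the optimal delay and coercivity are, respectively,

$$
t_*\simeq\frac{\pi\sigma^2\ln T}{ns^2},\qquad s_c\simeq\Big(\frac{3\pi\sigma^2\rho\ln T}{n}\Big)^{1/3}. \tag{9}
$$

For the sinusoidal input $s_0\sin\omega t$ used in Ref. [3], the coercivity is $s_0\sin\phi$, where

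$$
2\phi-\sin2\phi=\frac{4\pi\sigma^2\omega\ln T}{ns_0^2}.
$$

Here $\phi$ must stay below $\pi/2$ by a fixed margin, and $t_*\simeq\phi/\omega$ must satisfy (3). With high probability each half-cycle sets the state, and no spurious switch undoes it before the next zero crossing. Both theorems therefore apply to both branches of the loop.

At a prescribed retention time, the optimal coercivity decreases with the size of the device. The gain over the uniform ring can be very large. For example, take $\ln T=n^{3/4}$ and a step $h=n^{-1/2}$. The present device switches after about $2n^{3/4}$ steps. By Proposition 1, a uniform ring with the same retention needs time $e^{c\sqrt n}$. Its coercivity stays above $cn^{-1/4}$ for all polynomially slow sweeps, whereas (9) keeps falling as $\rho^{1/3}$.

An exponent $1/3$ was recently reported for thermal hysteresis [6]. It describes the loop area in excess of a quasistatic value in particular systems. Equation (9) instead gives the entire coercivity, minimized over all networks.

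Finally, the gain condition cannot be relaxed, and the upper limit on $L$ is optimal up to logarithms for unit delays.

**Proposition 2.** *Suppose a nonnegative input that vanishes after time $t$ makes the output B at time $t$ with probability at least $1/2$. If the gain is at most one and the delays are at most $\tau$, then $T\le C(t+\tau n^2)$. If the gain is at most $g$ and the delays are one, then $T\le Ct+e^{Cn}$.*

*Proof.* We use a standard coupling. Run the device with this input and with zero input, using the same noise. Spins with fields $y,y'$ disagree with probability

$$
\tfrac12|\psi(y)-\psi(y')|\le\psi(|y-y'|/2).
$$

Suppose the gain is at most one. Put $q_0=1$. For $k\ge1$, let $q_k$ be the supremum of the disagreement probabilities over all spins and all times after $t+(k-1)\tau$. Jensen's inequality gives $q_{k+1}\le\psi(q_k)\le q_k-cq_k^3$, so $q_k\le C/\sqrt k$. The two configurations therefore agree at a time $t_1=t+O(\tau n^2)$ with probability at least $3/4$.

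With unit delays and gain at most $g$, the runs merge at each step after $t$ with conditional probability at least $(1-\psi(g))^n$. The same conclusion then holds with $t_1\le t+e^{Cn}$.

With probability at least $1/4$, the first run is in B at $t$ and agrees with the second at $t_1$. Then either the first has returned to A or the second has left A. Both switches are spurious, so $1/4\le2t_1/T$. $\square$

The results have three limitations. They are asymptotic, and the large powers of $\ln n$ in (3) mean that the construction is not a practical design for a few hundred units. When $\ln T$ exceeds $\sqrt n$, we have not shown attainability for fast stimuli with $t_*$ below $(\ln T)^2/n$, up to logarithms. We have also treated only Gaussian noise, as in the circuit experiments of Ref. [3], and not the uniform noise or class 1 neurons of its simulations.

## IV. Conclusion

We determined the best achievable combination of memory and adaptability in networks of noisy threshold units. Within the range (3), a device with retention time $T$ cannot switch appreciably before $n\sum s^2=\pi\sigma^2\ln T$. A tapered chain followed by a small ring circuit switches at that point for every rising waveform. The resulting coercivity follows a cube-root law with an exact constant. Any gain above one attains it with unit delays, while gain one or less permits only polynomial retention.

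## Appendix

### Parameters of the device

| Quantity | Value |
|---|---|
| Units in the tapered chain | $n-\lfloor n/\Lambda\rfloor$ |
| Number of chain modules | $K+1=O(\Lambda)$ |
| Last chain module | $m=\lceil\Lambda\sqrt{nR}\,\rceil$, with $R=\Lambda^2\lceil L/t_{\min}\rceil$ |
| Probe module | $p=\lceil\Lambda m^2/n\rceil$ |
| Units per logic module | $\lceil6L/\epsilon^2\rceil$ |
| Total logic units | $O(n/\Lambda^2)$ |
| Ring latency | $\nu=\lceil\Lambda^3\rceil$ |
| Block lengths | $2^j\nu$, $0\le j\le J=\lceil\kappa\log_2n\rceil$ |
| Counter threshold | $\Gamma=\lceil L+\ln(4J+4)\rceil$ |
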